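\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[The profile of boundary gradient blow-up]
{A short proof of the boundary gradient blow-up profile\\
for the diffusive Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$u_t-\Delta u=|\nabla u|^p$$
in two space dimensions, near an isolated gradient blow-up point on a flat Dirichlet
boundary. For $2<p\le 3$, and for solutions which decrease tangentially away from
that point, Porretta and Souplet showed that $u_y(x,y,T)$ lies, up to bounded errors,
between two functions of the form
$$d_p\Bigl[y+C|x|^{2(p-1)/(p-2)}\Bigr]^{-1/(p-1)}.$$
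We give a short, self-contained proof of their theorem, based on an ODE comparison in
the normal variable and on two explicit barriers for the linearized equation.
The proof works for every $p>2$, so it also settles the case $p>3$, which they left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
The diffusive Hamilton-Jacobi equation
\begin{equation}\label{eq}
u_t-\Delta u=|\nabla u|^p
\end{equation}
appears in stochastic control and in models of surface growth \cite{KPZ}.
When $p>2$, a bounded solution of the Dirichlet problem may cease to be classical at a
finite time because its gradient becomes infinite. Such gradient blow-up is confined to
the boundary \cite{SZ}, and it can be concentrated at a single point \cite{LS,E}.

In the normal direction, the final profile of $\nabla u$ is universal, as shown by
Filippucci, Pucci and Souplet \cite{FPS}. They also proved that the tangential profile
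is more singular, but their method does not give its order. That order was found by
Porretta and Souplet \cite{PS} for $2<p\le3$, in a planar setting with a monotonicity
assumption. To our knowledge, their proof is the only one available.
Our purpose is to give a much simpler one.

\subsection{Main result: the final profile at an isolated boundary singularity}
We keep the setting of \cite{PS}. Write $\omega_\rho=(-\rho,\rho)\times(0,\rho)$ and,
given $L,T>0$,
$$\omega=\omega_L,\qquad \omega'=\omega_{L/2},\qquad Q_T=\omega\times(0,T),\qquad
\Gamma_T=(-L,L)\times\{0\}\times(0,T).$$
We shall use the constants
$$\beta=\frac1{p-1},\qquad \alpha=\frac1{1-\beta}=\frac{p-1}{p-2},\qquad d_p=\beta^\beta.$$

\begin{defn}
A classical solution $u$ of \eqref{eq} in $Q_T$ has an {\bf isolated gradient blow-up
point} at $(0,0,T)$ if $\nabla u$ is bounded on $E\times(0,T)$ for each compact set
$E\subset\overline\omega\setminus\{(0,0)\}$, while
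\begin{equation}\label{gbu}
\limsup_{(x,y,t)\to(0,0,T)}|\nabla u(x,y,t)|=\infty.
\end{equation}
\end{defn}

Away from the origin, $u$ and $\nabla u$ then have limits as $t\to T$ (see Section~2).
These limits define their values at time $T$.

\begin{thm}\label{main}
Let $p>2$. Let $u\in C^{2,1}(\overline\omega\times(0,T))$ be a nonnegative solution of
\eqref{eq} in $Q_T$ which vanishes on $\Gamma_T$, has an isolated gradient blow-up point
at $(0,0,T)$, and satisfies
\begin{equation}\label{mono}
xu_x\le0\quad\hbox{in }Q_T.
\end{equation}
Then, for some $\rho\in(0,L)$ and $C_1,C_2,C_3>0$ depending on $u$,
\begin{equation}\label{profile}
d_p\Bigl[y+C_1|x|^{2(p-1)/(p-2)}\Bigr]^{-\beta}-C_3\le u_y(x,y,T)
\le d_p\Bigl[y+C_2|x|^{2(p-1)/(p-2)}\Bigr]^{-\beta}+C_3
\end{equation}
in $\overline{\omega_\rho}\setminus\{(0,0)\}$. In particular, there are $C_4,C_5>0$ with
\begin{equation}\label{trace}
C_4|x|^{-2/(p-2)}\le u_y(x,0,T)\le C_5|x|^{-2/(p-2)},\qquad 0<|x|\le\rho.
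\end{equation}
Moreover, $u$ and $u_x$ are bounded in $\omega'\times[T/2,T]$.
\end{thm}

\subsection{Discussion and remarks}\hfill

(a) For $2<p\le3$, this is \cite[Theorem 1.1]{PS}. For $p>3$, the lower estimate is also
in \cite{PS}, but the upper estimate is stated there as an open problem, and we know of
no later solution.

\smallskip
(b) Remark 6.1 of \cite{PS} points out that the profile would be more singular if
$u_{xx}(\cdot,T)$ tended to zero at the origin. This never happens under \eqref{mono}:
Proposition~\ref{hopf} gives $u_{xx}(0,y,T)\le-c<0$ for small $y>0$ and any $p>2$.

\smallskip
(c) We prove the lower estimate in a space-time form (Theorem~\ref{lower}).
We prove the upper estimate at $t=T$, as the theorem requires, and do not consider
its extension to $t<T$ noted in \cite[Section 1.3(e)]{PS}.

\subsection{Existence of solutions satisfying the assumptions}
Examples are provided by Li and Souplet \cite{LS} for every $p>2$. They solve the
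Dirichlet problem in suitable symmetric domains which are flat near the origin, with
initial data that are even in $x$, nonincreasing in $|x|$ and concentrated near the
origin; see also \cite[Section 1.4]{PS}. This construction is not used below.

\subsection{Ideas of proof}
Let $V(y)=d_p\,y^{1-\beta}/(1-\beta)$ be the singular steady state, and write the boundary
slope as $u_y(x,0,t)=V'(a(x,t))$. The main task is to show that $V(a(x,T))$ is of
order $x^2$. An ODE comparison in $y$ relates this quantity to the gap $V(y)-u(x,y,T)$.

The bounds on $u_t$ and $u_x$ show that the gap at time $t$ is at most $C(x^2+T-t+y)$.
Evaluating it at height $y=a$ gives the lower estimate on the boundary.
The maximum principle for $u_y$ carries this estimate into the domain.

For the upper estimate we need $u_x\le-cx$, and it suffices to have this at a single
height $y=o(x^2)$. The key point is that {\bf the lower estimate determines the drift of
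the linearized equation} in a region which touches the boundary only at $(0,0,T)$.
There, the linearized operator is close to
$$\partial_t-\partial_x^2-\partial_y^2-\frac{1+\beta}{y}\,\partial_y.$$
Its part in $y$ is a radial Laplacian in dimension $2+\beta>2$, so small negative powers
of $y$ are supersolutions. With their help, a barrier of Hopf type propagates the
inequality $u_x\le-cx$ from the interior down to the singular point.

These arguments replace the four main technical steps of \cite{PS}: the estimate of
$u_{xy}$, the boundary Harnack argument, the regularizing barriers, and the analysis of a
nonlinear auxiliary function, which is where $p\le3$ was needed.

Several elementary ingredients come from \cite{PS} and are reproved here.
They are Proposition~\ref{basic}, the ODE inequalities and the idea of averaging in $x$
in Proposition~\ref{ode}, and the horizontal propagation of the bound on the axis in
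\eqref{gap}. The barrier of Section~3 has the shape of the quasi-stationary ansatz of
\cite[Section 6]{PS}. Applying the maximum principle to a derivative of $u$ plus a
correction is a device of Friedman and McLeod \cite{FM}, adapted to \eqref{eq} in
\cite{LS,PS}. Linearization around $V$ is used in one space dimension in \cite{MS}.

Section~2 contains the preliminaries and Section~3 the lower estimate.
The barrier for $u_x$ is built in Section~4, and the upper estimate follows in Section~5.

\section{Preliminary properties}

From now on, $u$ is as in Theorem~\ref{main}. The letters $C,c$ stand for positive
constants which may depend on $u,p,L,T$ and may change from line to line. Set
$$Q=\omega'\times(T/2,T),\qquad \tilde Q=\overline Q\setminus\{(0,0,T)\},$$
and introduce the linearized operator
$$\cL=\partial_t-\Delta-b\cdot\nabla,\qquad b=(b_1,b_2)=p|\nabla u|^{p-2}\nabla u.$$
The only outside results we use are local parabolic regularity \cite{Lie} and the
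classical maximum principles \cite[Chapter 3]{PW}.

Near each point of $\tilde Q$ or of $\omega\times(0,T]$, the gradient of $u$ is bounded.
So is $u$, by integration from $\{y=0\}$ along a path avoiding the origin.
By the local $L^q$ and Schauder estimates, $u,u_t,\nabla u,D^2u$ extend continuously to
these sets. Since $H(\xi)=|\xi|^p$ has locally H\"older continuous second derivatives,
the interior estimates also give $u_t,u_x,u_y,u_{xx}\in C^{2,1}(\omega\times(0,T])$.
Differentiating \eqref{eq} and using the convexity of $H$, we get
\begin{equation}\label{lin}
\cL u_t=\cL u_x=\cL u_y=0,\qquad
\cL u_{xx}=D^2H(\nabla u)\nabla u_x\cdot\nabla u_x\ge0 .
\end{equation}

The function $V(y)=d_p\,y^{1-\beta}/(1-\beta)$ satisfies
\begin{equation}\label{V}
V'(y)=d_p\,y^{-\beta},\qquad V''=-(V')^p,\qquad pV'(y)^{p-1}=\frac{1+\beta}y.
\end{equation}
We put $V(\infty)=\infty$ and $V'(\infty)=0$. Since $u_y\ge0$ on $\{y=0\}$, the relation
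$$V'(a(x,t))=u_y(x,0,t),\qquad (x,0,t)\in\tilde Q,$$
defines a continuous function $a$ with values in $(0,\infty]$.
By \eqref{mono}, we have $u_x=0$ on $\{x=0\}$, and $u(sx,y,t)\ge u(x,y,t)$ for $0\le s\le1$.
Dividing by $y$ and letting $y\to0$ gives
\begin{equation}\label{amono}
a(sx,t)\le a(x,t),\qquad 0\le s\le1.
\end{equation}

We state two propositions and then prove them. The first one collects direct consequences
of the maximum principle.

\begin{prop}\label{basic}
In $\tilde Q$, we have
\begin{equation}\label{bounds}
|u_t|\le C,\qquad u_{xx}\ge-C,\qquad |u_x|\le C|x|,\qquad |\nabla u|\le u_y+C.
\end{equation}
Moreover, $\liminf_{t\to T}a(0,t)=0$.
\end{prop}

The second one compares $u$ with one-dimensional steady states.

\begin{prop}\label{ode}
For $(x,y,t)\in\tilde Q$ with $(x,t)\ne(0,T)$, we have
\begin{align}
u_y(x,y,t)&\le V'\bigl(y+a(x,t)\bigr)+C,\label{odeup}\\
\int_0^1u(sx,y,t)\,ds&\ge V(y)-V(a(x,t))-Cy.\label{odelow}
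\end{align}
Furthermore, in $\tilde Q\cap\{y>0\}$,
\begin{equation}\label{axis}
u_y\le V'(y)+C,\qquad u\le V(y)+Cy,\qquad u(0,y,T)\ge V(y)-Cy.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{basic}]
On $\{y=0\}$, we have $u_t=u_{xx}=0$ and $u_y\ge0$. The rest of the parabolic boundary
of $Q$ lies in a compact subset of $\tilde Q$, where these three functions are bounded.
By \eqref{lin} and the maximum principle, applied up to any time $\tau<T$, we get
$|u_t|\le C$, $u_{xx}\ge-C$ and $u_y\ge-C$. Integrating the second bound from $x=0$ gives
$-Cx^2\le xu_x\le0$. Hence $|u_x|\le C|x|$ and $|\nabla u|\le|u_y|+C\le u_y+C$.

If $\liminf_{t\to T}a(0,t)>0$, then $u_y$ is bounded on $\{y=0\}$ by \eqref{amono}, and so
in $Q$ by the maximum principle. Then $\nabla u$ is bounded in $Q$, contrary to \eqref{gbu}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ode}]
By continuity, it is enough to prove \eqref{odeup} and \eqref{odelow} for $t<T$.
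Let $M$ be the constant in \eqref{bounds}. For fixed $(x,t)$, consider
$$w_1(y)=u_y-2My,\qquad w_2(y)=u_y+M+\int_0^y\bigl(u_{xx}(x,\eta,t)+M\bigr)\,d\eta.$$
Then $(w_1)_+\le|\nabla u|\le w_2$, and \eqref{eq} gives
$$w_1'=u_t-u_{xx}-2M-|\nabla u|^p\le-(w_1)_+^p,\qquad
w_2'=u_t+M-|\nabla u|^p\ge-(w_2)_+^p.$$
The function $w(y)=V'(y+a(x,t))$ solves $w'=-w_+^p$, and $w_1(0)=w(0)\le w_2(0)$.
By ODE comparison, $w_1\le w\le w_2$. The first inequality yields \eqref{odeup}.
The second one, written at $(sx,t)$ and combined with \eqref{amono}, yields
$$V'\bigl(y+a(x,t)\bigr)\le u_y(sx,y,t)+C+\int_0^yu_{xx}(sx,\eta,t)\,d\eta,\qquad 0\le s\le1.$$
The last term has nonpositive average in $s$. Indeed,
$$\int_0^1u_{xx}(sx,\eta,t)\,ds=\frac{u_x(x,\eta,t)}x\le0$$
for $x\ne0$, and the sign persists at $x=0$ by continuity.
If $a=a(x,t)$ is finite, integration in $s$ and then in $y$ therefore gives
$$\int_0^1u(sx,y,t)\,ds\ge V(y+a)-V(a)-Cy.$$
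This implies \eqref{odelow}, which is trivial if $a=\infty$.

The first two bounds in \eqref{axis} follow from \eqref{odeup} for $t<T$, and by continuity
for $t=T$. For the third, take $x=0$ in \eqref{odelow} and let $t\to T$ along a sequence
on which $a(0,t)\to0$.
\end{proof}

\section{Proof of the main result: the lower estimate}

The lower estimate in \eqref{profile} is the case $t=T$ of the following theorem.

\begin{thm}\label{lower}
There are $K,C>0$ such that
$$u_y(x,y,t)\ge V'\bigl(y+K(x^2+T-t)^\alpha\bigr)-C\quad\hbox{in }\tilde Q.$$
\end{thm}

\begin{proof}
By continuity, we may assume $t<T$. Write $R=x^2+T-t$.

\smallskip
{\bf Step 1.} {\it The estimate on $\{y=0\}$.}
By \eqref{bounds} and \eqref{axis}, for $0<y\le L/2$,
\begin{equation}\label{gap}
u(x,y,t)\ge u(0,y,T)-CR\ge V(y)-Cy-CR.
\end{equation}
If also $y\le a=a(x,t)$, then \eqref{odeup} gives
$$u(x,y,t)\le\int_0^yV'(\eta+y)\,d\eta+Cy=(2^{1-\beta}-1)V(y)+Cy,$$
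and therefore
$$(2-2^{1-\beta})V(y)\le Cy+CR.$$
Fix $y_0\in(0,L/2)$ so small that, for $y\le y_0$, the term $Cy$ is at most half of the
left-hand side. Choosing $y=\min(a,y_0)$, we obtain $\min(a,y_0)\le KR^\alpha$ for some
constant $K>0$. Thus
\begin{equation}\label{bottom}
V'(KR^\alpha)\le V'(a)+V'(y_0)\le u_y(x,0,t)+C.
\end{equation}

\smallskip
{\bf Step 2.} {\it The estimate in the interior.} Set
$$h=KR^\alpha,\qquad z=y+h,\qquad D=V'(z)-u_y.$$
We must bound $D$ from above. On $\{y=0\}$, this is \eqref{bottom}. On the rest of the
parabolic boundary of $Q$, we have $z\ge c$ and $u_y\ge-C$, so again $D\le C$.

Let $\tau\in(T/2,T)$, and suppose that the maximum of $D$ over
$\overline{\omega'}\times[T/2,\tau]$ is attained off the parabolic boundary.
Using $\cL u_y=0$ and $V'''=p(V')^{p-1}|V''|$, we find at that point
$$0\le\cL D=V''(z)\,\cL z-V'''(z)|\nabla z|^2
=|V''(z)|\Bigl[h_{xx}-h_t+b_1h_x+b_2-pV'(z)^{p-1}(1+h_x^2)\Bigr].$$
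Here $h_{xx}-h_t\le CR^{\alpha-1}\le C$ because $\alpha>1$, and $b_1h_x\le0$ by
\eqref{mono}. Since $b_2\le p|\nabla u|^{p-1}$, it follows that
$$V'(z)^{p-1}\le|\nabla u|^{p-1}+C.$$
As $p-1>1$, this gives $V'(z)\le|\nabla u|+C\le u_y+C$.
In all cases, the maximum of $D$ is bounded independently of $\tau$.
\end{proof}

\section{A barrier for the tangential derivative}

Fix $\theta\in(1-\beta,1)$. The following proposition is a Hopf lemma for $u_x$ along
$\{x=0\}$, with a constant that does not degenerate at the singular point.

\begin{prop}\label{hopf}
There are $c,r>0$ such that
$$u_x(x,y,T)\le-cx\qquad\hbox{whenever }\ x>0,\quad 0<y<r,\quad x^2+y^2\le4^{1-p}y^\theta.$$
\end{prop}

\begin{proof}
Put $\gamma=\beta\theta\in(0,\beta)$ and $\sigma=x^2+y^2+T-t$. We use the region and the barrier
$$G=\bigl\{(x,y,t):\ x>0,\ 0<y<r,\ t<T,\ \sigma<y^\theta\bigr\},\qquad
\Phi=x\bigl(1+y^\gamma-2\sigma^\beta y^{-\gamma}\bigr).$$
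As $r\to0$, the set $G$ shrinks to $(0,0,T)$. We take $r\in(0,1)$ so small that
$G\subset Q$, and we shall reduce it several times.
The constants $C$ below do not depend on small $r$.

\smallskip
{\bf Step 1.} {\it The drift in $G$.}
In $G$ we have $(x^2+T-t)^\alpha\le y^{\alpha\theta}$, with $\alpha\theta>1$.
Hence Theorem~\ref{lower} and \eqref{axis} give $u_y=(1+o(1))V'(y)$, where $o(1)$ denotes
a quantity tending to $0$ as $y\to0$, uniformly in $G$. Since $u_x$ is bounded, also
$|\nabla u|=(1+o(1))V'(y)$. By \eqref{V}, the bounds $0\le-u_x\le Cx$ and the identity
$\beta(p-2)=1-\beta$, we conclude that
\begin{equation}\label{drift}
yb_2=1+\beta+o(1),\qquad 0\le-b_1\le Cxy^{\beta-1}\qquad\hbox{in }G.
\end{equation}

\smallskip
{\bf Step 2.} {\it $\Phi$ is a strict subsolution.}
For fixed $m\in\mathbb R$, \eqref{drift} gives
$$\cL(xy^m)=-\Bigl[m(m-1)+myb_2+\frac{y^2b_1}x\Bigr]xy^{m-2}
=-\bigl[m(m+\beta)+o(1)\bigr]xy^{m-2}.$$
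Set $f=xy^{-\gamma}$. Since $0<\gamma<\beta$, for small $r$ we have in $G$
$$\cL(xy^\gamma)\le-\gamma^2xy^{\gamma-2},\qquad \cL f\ge0,\qquad
\cL x=-b_1\le Cxy^{\beta-2}.$$
Next, $\cL\sigma=-5-2xb_1-2yb_2\ge-C$ by \eqref{drift}. As $s\mapsto s^\beta$ is concave,
$$\cL(\sigma^\beta)\ge\beta\sigma^{\beta-1}\cL\sigma\ge-C\sigma^{\beta-1}.$$
Also $\nabla f\cdot\nabla(\sigma^\beta)=2\beta(1-\gamma)f\sigma^{\beta-1}$.
Using $\sigma\ge y^2$, we deduce
$$\cL(f\sigma^\beta)=\sigma^\beta\cL f+f\cL(\sigma^\beta)-2\nabla f\cdot\nabla(\sigma^\beta)
\ge-Cf\sigma^{\beta-1}\ge-Cxy^{2\beta-\gamma-2}\ge-Cxy^{\beta-2}.$$
Since $\Phi=x+xy^\gamma-2f\sigma^\beta$, it follows that, for small $r$,
\begin{equation}\label{sub}
\cL\Phi\le xy^{\gamma-2}\bigl(-\gamma^2+Cy^{\beta-\gamma}\bigr)<0\qquad\hbox{in }G.
\end{equation}

\smallskip
{\bf Step 3.} {\it The side $\{y=r\}$.}
As $t\to T$, $u_y(L/2,0,t)$ stays bounded, whereas $u_y(0,0,t)$ does not, by
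Proposition~\ref{basic}. So there is $t_0<T$ with $u_x(\cdot,t_0)\not\equiv0$ in $(0,L)^2$.
The function $u_x$ solves $\cL u_x=0$ in $\omega\times(0,T]$, where $b$ is locally bounded.
It is nonpositive for $x>0$ and vanishes for $x=0$.
The strong maximum principle and Hopf's boundary lemma thus give, respectively,
$$u_x(x,y,t)<0\quad\hbox{and}\quad u_{xx}(0,y,t)<0,\qquad\hbox{for }x,y\in(0,L),\ t_0<t\le T.$$
Hence $u_x/x$ extends to a continuous negative function on
$[0,L)\times(0,L)\times(t_0,T]$. We now fix $r$, requiring in addition that
$r^\theta<T-t_0$. By compactness, there is $k>0$ such that
\begin{equation}\label{top}
u_x\le-2kx\qquad\hbox{on }\overline G\cap\{y=r\}.
\end{equation}

\smallskip
{\bf Step 4.} {\it Conclusion.}
Let $J=u_x+k\Phi$ and $\tau<T$. The set $G_\tau=\overline G\cap\{t\le\tau\}$ is compact,
and $y^\theta\ge T-\tau>0$ on it. At a point of $G_\tau\setminus G$, one of the following holds:
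\begin{itemize}
\item $x=0$, and then $J=0$;
\item $\sigma=y^\theta$, and then $\Phi=x(y^\gamma-1)\le0$, so $J\le0$;
\item $y=r$, and then $J\le0$ by \eqref{top}, because $\Phi\le2x$.
\end{itemize}
A positive maximum of $J$ over $G_\tau$ would thus be attained in the open set $G$.
At such a point $\cL J\ge0$, whereas $\cL J=k\cL\Phi<0$ by \eqref{sub}.
Therefore $J\le0$ in $G$.

Finally, let $(x,y)$ be as in the statement. Then $(x,y,t)\in G$ for $t<T$ close to $T$.
At $t=T$ we have $\sigma^\beta y^{-\gamma}=(\sigma/y^\theta)^\beta\le1/4$, so that
$\Phi\ge x/2$. Letting $t\to T$ in $J\le0$, we get $u_x(x,y,T)\le-kx/2$.
\end{proof}

\section{Proof of the main result: the upper estimate}

\begin{proof}[End of the proof of Theorem~\ref{main}]
For small $x>0$, set $Y=(4^px^2)^{1/\theta}$. Since $\theta<1$, we have $Y=o(x^2)$ as
$x\to0$. In particular, $Y<\min(r,x)$ and
$$\xi^2+Y^2\le4x^2=4^{1-p}Y^\theta,\qquad 0<\xi\le x.$$
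Proposition~\ref{hopf} gives $u_x(\xi,Y,T)\le-c\xi$ for these $\xi$.
Integrating in $\xi$ and using \eqref{axis}, we obtain
$$u(sx,Y,T)\le V(Y)+CY-\frac c2s^2x^2,\qquad 0\le s\le1.$$
We average in $s$ and compare with \eqref{odelow}. The terms $V(Y)$ cancel, leaving
$$V(a(x,T))\ge\frac c6x^2-CY\ge\frac c{12}x^2$$
for small $x>0$. The same argument applies to $u(-x,y,t)$, which also satisfies the
assumptions of the theorem. Hence there are $C_2>0$ and $\rho\in(0,L/2)$ such that
$$a(x,T)\ge C_2|x|^{2\alpha},\qquad 0<|x|\le\rho.$$
Inserting this into \eqref{odeup} gives the upper estimate in \eqref{profile} for $x\ne0$.
For $x=0$, that estimate is contained in \eqref{axis}.

The lower estimate was proved in Theorem~\ref{lower}. Since $2\alpha\beta=2/(p-2)$,
taking $y=0$ in \eqref{profile} and reducing $\rho$ gives \eqref{trace}.
The bounds on $u$ and $u_x$ follow from \eqref{axis} and \eqref{bounds}.
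\end{proof}

\end{document}
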